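\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\providecommand\ufootnote[1]{{\let\thefootnote\relax\footnote[0]{#1}}}
\newcommand{\cc}{\mathcal C}
\newcommand{\mc}{\mathcal M}
\newcommand{\cb}{\mathbb C}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\opa}{\ol\partial}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The critical exponent in the $L^p$ theory\\ of the Cauchy--Riemann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\ufootnote{\hskip-0.6cm {\it 2020 A.M.S. Classification}: 32W05, 32F10, 32A26, 32C37.\newline
{\it Key words}: Cauchy--Riemann equation, bounded solutions, Carleson conditions, Serre duality.}

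This article studies the equation $\opa u=f$ at the critical exponent of its $L^p$ theory. On a strictly pseudoconvex domain of $\cb^n$, $n\geq2$, $L^p$ estimates go back to N.~Kerzman \cite{Ke} and N.~\O vrelid \cite{Ov}. The exact gain was found by S.~Krantz \cite{Kr} in 1976: data in $L^p$ have solutions in $L^{p^*}$, $\frac1{p^*}=\frac1p-\frac1{2n+2}$, if $1<p<2n+2$, and H\"older solutions if $p>2n+2$. For $p=2n+2$ the known solutions behave as in the limiting case of the Sobolev embedding, and to our knowledge the existence of a bounded solution has remained undecided. We prove that there is always a solution which is continuous up to the boundary, although no bounded linear operator can produce it.

There is a second approach to bounded solutions. In the disc they exist as soon as $|f|$ is a Carleson measure \cite{Ca}, and P.~Jones \cite{Jo} gave a nonlinear formula for them. In several variables the Carleson condition gives solutions in $BMO$ (N.~Varopoulos \cite{Va}), but B.~Berndtsson \cite{Be2} showed that it does not give bounded ones, even in the ball. Our main theorem says that bounded solutions reappear when the averages over Carleson boxes are taken in $L^p$ with $p>2n$. The result at the critical exponent is a special case.

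We work in the setting of the $L^p$ Andreotti--Grauert theory of C.~Laurent-Thi\'ebaut \cite{LT}, which builds on \cite{BGS} and \cite{Ma}. Let $X$ be a Hermitian complex manifold of dimension $n\geq2$, $E$ a Hermitian holomorphic vector bundle on $X$, and $1\leq s\leq n-1$. A domain $D\subset\subset X$ is \emph{completely strictly $s$-convex} if $D=\{\rho<0\}$, where $\rho$ is of class $\cc^2$ near $\ol D$, $d\rho\neq0$ on $\pa D$, and the Levi form of $\rho$ has at least $n-s+1$ positive eigenvalues. Strictly pseudoconvex $\cc^2$ domains in Stein manifolds satisfy this with $s=1$. For $x\in\pa D$ and small $\tau$, the Carleson box
$$Q(x,\tau)=\{z\in\ol D~|~|\langle\pa\rho(x),z-x\rangle|+|z-x|^2\leq\tau\}$$
is defined in a fixed finite atlas and has volume comparable to $\tau^{n+1}$. Let $\mc_p$ be the space of forms on $D$ for which
$$\|f\|_{\mc_p}=\|f\|_{L^p(D)}+\sup_{x,\tau}\ \tau^{1/2}\Big(\frac1{\tau^{n+1}}\int_{Q(x,\tau)}|f|^p\,dV\Big)^{1/p}<\infty,$$
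and let $\mc_p^0$ be the closure in $\mc_p$ of the forms with compact support in $D$. Another atlas gives an equivalent norm.

\begin{thm}\label{main}
Let $D\subset\subset X$ be completely strictly $s$-convex, $p>2n$, $0\leq r\leq n$ and $s\leq q\leq n$. For every $\opa$-closed $E$-valued $(r,q)$-form $f\in\mc_p$ there is a form $u$ on $D$ such that
$$\opa u=f\quad\text{and}\quad\|u\|_{L^\infty(D)}\leq C\|f\|_{\mc_p},$$
with $C$ independent of $f$. If $f\in\mc_p^0$, then $u$ can moreover be chosen continuous on $\ol D$.
\end{thm}

For $p<2n+2$ one has $\int_Q|f|^p\leq C|Q|^{1-p/(2n+2)}\|f\|^p_{L^{2n+2,\infty}}$. Hence the weak Lebesgue space $L^{2n+2,\infty}$ embeds in $\mc_p$, and $L^{2n+2}$ embeds in $\mc_p^0$.

\begin{cor}\label{critical}
In the same bidegrees, every $\opa$-closed form in $L^{2n+2}(D)$ has a primitive continuous on $\ol D$, and every $\opa$-closed form in $L^{2n+2,\infty}(D)$ has a bounded primitive.
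\end{cor}

Both statements are optimal for $(0,1)$-forms in the ball (Proposition \ref{sharp}). Theorem \ref{main} fails for $p=2n$, and $L^{2n+2,\infty}$ is the largest rearrangement invariant space whose closed forms all have bounded primitives.

By Serre duality we obtain the endpoint $p=1$, with the critical gain, of the Cauchy problem with exact support studied in \cite{LT} for $1<p<\infty$ (Theorem \ref{support}). In particular, if $D\subset\cb^n$ is strictly pseudoconvex, every measure on $\ol D$ orthogonal to $A(D)=\mathcal O(D)\cap\cc(\ol D)$ is the $\opa$ of a form in $L^{(2n+2)/(2n+1)}$ supported in $\ol D$.

The first part of the article proves a limiting Sobolev embedding \emph{modulo holomorphic functions} on convex domains. It combines the exponential factors of Jones, used in the ball in \cite{Be1}, with the scheme of J.~Bourgain and H.~Brezis \cite{BB}, in which one produces a bounded approximation with a small error and iterates. The theorem of Bourgain and Brezis for the de Rham complex, its Lorentz space refinement \cite{St} and its analogue for $\opa_b$ on the Heisenberg group \cite{WY} are the closest earlier results. They rely on the freedom to add exact forms to the solution, which is absent when $q=1$. Our substitute is a $p$-th root of a sum of peak functions. The packing condition under which it works is related to that of A.~M.~Davie and B.~\O ksendal \cite{DO}.

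The second part applies this embedding on slices of $D$ and proves the results above. It ends by showing that on general pseudoconvex domains uniform estimates say nothing about finite exponents: there is such a domain in $\cb^2$ on which $\opa$ is solvable in $L^2$ and in $L^\infty$, but in no $L^p$ in between (Theorem \ref{gap}).

\section{A Sobolev embedding modulo holomorphic functions}\label{s1}

In this section $\Omega=\{\rho<0\}\subset\subset\cb^m$ is convex, $\rho$ is of class $\cc^2$ near $\ol\Omega$, and for some $\Lambda>0$
\begin{equation}\label{unif}
\|\rho\|_{\cc^2(\ol\Omega)}\leq\Lambda,\qquad{\rm Hess}\,\rho\geq\Lambda^{-1}\ \text{on }\ol\Omega,\qquad\min\rho\leq-\Lambda^{-1}.
\end{equation}
We fix $p\geq1$, $0<\alpha<1$ and $0<a_0\leq1/4$. The constants implied by $\lesssim$ and $\approx$ depend only on $m,\Lambda,p,\alpha,a_0$.

We first recall the standard geometry of $\Omega$ (see \cite{Ra}). Put $\delta=-\rho$ and
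$$d(z,\zeta)=|\langle\pa\rho(\zeta),\zeta-z\rangle|+|\zeta-z|^2,\qquad\Phi(z,\zeta)=\delta(\zeta)+\langle\pa\rho(\zeta),\zeta-z\rangle.$$
Up to constant factors, $d$ is symmetric and satisfies the triangle inequality. Taylor's formula gives $|\delta(z)-\delta(\zeta)|\lesssim d(z,\zeta)$ and
\begin{equation}\label{phi}
\re\Phi\gtrsim\delta(z)+\delta(\zeta)+|\zeta-z|^2,\qquad|\Phi|\approx\delta(z)+\delta(\zeta)+d(z,\zeta).
\end{equation}
Using $\delta$ as a coordinate near the boundary, one gets
\begin{equation}\label{vol}
\int_{\{|\Phi(z,\zeta)|\leq\tau\}}\delta(\zeta)^{-t}\,dV(\zeta)\lesssim\tau^{m+1-t},\qquad0\leq t\leq1/2.
\end{equation}
The Cauchy--Fantappi\`e formula and Stokes' theorem provide an operator $Pg(z)=\int_\Omega P(z,\zeta)g(\zeta)\,dV(\zeta)$ which reproduces $A(\Omega)$. Its kernel is $(2\pi i)^{-m}(\opa_\zeta(\pa\rho/\Phi))^m$. Thus $P=\omega/\Phi^{m+1}$, where $\omega$ is a complex affine function of $z$ with bounded coefficients. Since $|\Phi(z,\zeta)-\Phi(z',\zeta)|\lesssim\tau+\tau^{1/2}|\zeta-z|$ for $\tau=d(z,z')$, there is $C_0$ such that, with $\Phi=\Phi(z,\zeta)$,
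\begin{equation}\label{P}
|P(z,\zeta)|\lesssim\frac1{|\Phi|^{m+1}},\qquad|P(z,\zeta)-P(z',\zeta)|\lesssim\frac{\tau^{1/2}}{|\Phi|^{m+3/2}}\quad\text{if }|\Phi|\geq C_0\tau.
\end{equation}

For $j\geq0$ let $\Gamma_j$ be a maximal subset of $\pa\Omega$ which is $2^{-j}$-separated for $d$. A $d$-ball of radius $\tau\geq2^{-j}$ contains $\lesssim(2^j\tau)^m$ points of $\Gamma_j$. As $d(z,x)\gtrsim\delta(z)$ for $x\in\pa\Omega$, we have for each fixed $b>0$
\begin{equation}\label{net}
\sum_{x\in\Gamma_j}(1+2^jd(z,x))^{-m-b}\lesssim(1+2^j\delta(z))^{-b}.
\end{equation}
Let $Q_{j,x}=\{z\in\ol\Omega~|~d(z,x)\leq C_12^{-j}\}$, $x\in\Gamma_j$, where $C_1$ is so large that the boxes of half this radius cover $\{\delta\leq2^{-j}\}$. For $0<a\leq a_0$ set
$$\|u\|_{a;j,x}=\sup_{Q_{j,x}}|u|+\sup_{z,z'\in Q_{j,x}}\frac{|u(z)-u(z')|}{(2^jd(z,z'))^a}.$$

\begin{defin}
An \emph{$a$-atom at $(j,x)$} is a function $\varphi$ on $\ol\Omega$ which vanishes outside $Q_{j,x}$ and satisfies $|\varphi|\leq1$ and $|\varphi(z)-\varphi(z')|\leq(2^jd(z,z'))^a$. For a family $c=(c_{j,x})_{j\geq0,\,x\in\Gamma_j}$ of nonnegative numbers we put
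$$\|c\|^p=\sup_{j\geq0}\ \sup_{z\in\ol\Omega}\ \sum_{x\in\Gamma_j}\frac{c_{j,x}^p}{(1+2^jd(z,x))^\alpha}.$$
\end{defin}

Composing $2^jd(\cdot,x)$ with a cutoff function and normalizing, we obtain functions $\theta_{j,x}\geq0$ supported in $Q_{j,x}$, with $|\theta_{j,x}(z)-\theta_{j,x}(z')|\lesssim(2^jd(z,z'))^{1/2}$, whose sum over $x$ is at most $1$ and equals $1$ on $\{\delta\leq2^{-j}\}$. Multiplying by them, we can write any function $u$ with finite norms $\|u\|_{a;j,x}$ as
\begin{equation}\label{dec}
u=\sum_{x\in\Gamma_j}c_{j,x}\varphi_{j,x}+u^\flat,\qquad c_{j,x}\lesssim\|u\|_{a;j,x},\qquad|u^\flat|\leq|u|\,{\bf1}_{\{\delta>2^{-j}\}},
\end{equation}
where the $\varphi_{j,x}$ are $a$-atoms.

The norm $\|c\|$ involves no summation over $j$, so a sum of atoms with $\|c\|\leq1$ can be arbitrarily large. Nevertheless it stays at bounded distance from $A(\Omega)$.

\begin{thm}\label{embed}
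If $u=\sum c_{j,x}\varphi_{j,x}$ is a finite sum of $a_0$-atoms, there is $H\in A(\Omega)$ such that $\|u-H\|_\infty\lesssim\|c\|$.
\end{thm}

The proof rests on two lemmas. Put $\beta=(1+\alpha)/2$ and $t_0=\min(a_0/4,(\beta-\alpha)/p)$.

\begin{lem}\label{major}
If $\|c\|\leq1$, there are $F_j\in A(\Omega)$, with $F_j=0$ when all the $c_{j,x}$ vanish, such that
$$\sum_{x:\ z\in Q_{j,x}}c_{j,x}\lesssim\re F_j(z),\qquad|F_j(z)|\lesssim(1+2^j\delta(z))^{-t_0}.$$
\end{lem}

\begin{proof}
Set
$$G_j(z)=\sum_{x\in\Gamma_j}\frac{c_{j,x}^p}{(1+2^j\Phi(z,x))^\beta},\qquad F_j=G_j^{1/p}.$$
All the terms of $G_j$ lie in the sector $|\arg|\leq\beta\pi/2$, and $\beta<1$. Hence $F_j$ is well defined, $\re F_j\approx|F_j|$, and by \eqref{phi}
$$|G_j(z)|\approx\sum_xc_{j,x}^p(1+2^jd(z,x))^{-\beta}.$$
The first inequality follows because $z$ belongs to a bounded number of the $Q_{j,x}$. Since $d(z,x)\gtrsim\delta(z)$, we also have $|G_j(z)|\lesssim(1+2^j\delta(z))^{\alpha-\beta}$, which gives the second.
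\end{proof}

\begin{lem}\label{comm}
Let $a_0/2\leq a\leq a_0$ and $0<t\leq t_0$. Let $\varphi$ be an $a$-atom at $(j,x)$ and let $g\in A(\Omega)$ satisfy $|g|\leq(2^j\delta)^{-t}$. Then $\psi=\varphi g-P(\varphi g)$ extends continuously to $\ol\Omega$ and, for $z\in\ol\Omega$ and $y\in\Gamma_j$,
$$|\psi(z)|\lesssim\frac{t^{-1}}{(1+2^jd(z,x))^{m+1}},\qquad\|\psi\|_{a-t;j,y}\lesssim\frac{t^{-1}}{(1+2^jd(y,x))^{m+1}}.$$
\end{lem}

\begin{proof}
Let $h=2^{-j}$. A dyadic decomposition in $|\Phi|$ and \eqref{vol} give, for every $\tau>0$,
\begin{equation}\label{int}
\int_\Omega\Big(\frac{\min(\tau,|\Phi(z,\zeta)|)}h\Big)^a\frac{|g(\zeta)|}{|\Phi(z,\zeta)|^{m+1}}\,dV(\zeta)\lesssim t^{-1}\Big(\frac\tau h\Big)^{a-t}.
\end{equation}
Since $Pg=g$,
$$\psi(z)=\int_\Omega(\varphi(z)-\varphi(\zeta))P(z,\zeta)g(\zeta)\,dV(\zeta),$$
and \eqref{int} with $\tau=h$ shows that $|\psi|\lesssim t^{-1}$.

Now let $\tau=d(z,z')$. Where $|\Phi(z,\zeta)|\leq C_0\tau$ we also have $|\Phi(z',\zeta)|\lesssim\tau$, so the integrands defining $\psi(z)$ and $\psi(z')$ are dominated by that of \eqref{int} at $z$ and at $z'$ respectively. Elsewhere we write their difference as
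$$\big[(\varphi(z)-\varphi(z'))P(z,\zeta)+(\varphi(z')-\varphi(\zeta))(P(z,\zeta)-P(z',\zeta))\big]g(\zeta).$$
By \eqref{P} and $a\leq1/2$ this is $\lesssim(\tau/h)^a|\Phi|^{-m-1}|g|$. Therefore $|\psi(z)-\psi(z')|\lesssim t^{-1}(\tau/h)^{a-t}$. This proves the continuity, and both estimates within a fixed multiple of $h$ from $x$.

If $d(z,x)/h$ is large, then $\psi(z)=-P(\varphi g)(z)$ and $|\Phi(z,\zeta)|\approx d(z,x)$ for $\zeta\in Q_{j,x}$. The estimates then follow from \eqref{P} and from $\int_{Q_{j,x}}|g|\lesssim h^{m+1}$, a consequence of \eqref{vol}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embed}]
We first describe one step of an iteration. Let $a_0/2\leq a\leq a_0$, $0<t\leq t_0$ and $0<\varepsilon\leq t^2$. Let $u=\sum_{j\leq J}u_j$, where $u_j=\sum_xc_{j,x}\varphi_{j,x}$ is a sum of $a$-atoms. We claim that
\begin{equation}\label{step}
u=b+H+u',\qquad\|b\|_\infty\lesssim\varepsilon^{-1}\|c\|,\qquad H\in A(\Omega),
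\end{equation}
where $u'$ is a sum of $(a-t)$-atoms with $j\leq J$ whose coefficients satisfy $\|c'\|\lesssim\varepsilon t^{-2}\|c\|$.

We may assume $\|c\|=1$. With $F_j$ as in Lemma \ref{major}, put
$$S_j=\sum_{k\geq j}F_k,\qquad g_j=1-e^{-\varepsilon S_j},\qquad\psi_j=u_jg_j-P(u_jg_j).$$
As $\re S_j\geq0$, we have
$$|g_j|\leq\varepsilon|S_j|\lesssim\varepsilon\sum_{k\geq j}(2^k\delta)^{-t}\lesssim\varepsilon t^{-1}(2^j\delta)^{-t}.$$
Write
$$u=\sum_ju_je^{-\varepsilon S_j}+\sum_jP(u_jg_j)+\sum_j\psi_j.$$
The first sum is bounded, because $|u_j|\lesssim\re F_j$ and
$$\sum_j\varepsilon\re F_j\,e^{-\varepsilon\re S_j}\leq\sum_j\big(e^{-\varepsilon\re S_{j+1}}-e^{-\varepsilon\re S_j}\big)\leq1.$$
The second sum is holomorphic, and it is continuous on $\ol\Omega$ by Lemma \ref{comm}. To each $\psi_j$ we apply \eqref{dec} with the exponent $a-t$. Since $c_{j,x}\leq1$, Lemma \ref{comm} and \eqref{net} give $|\psi_j|\lesssim(1+2^j\delta)^{-1}$. Hence $\sum_j|\psi_j^\flat|\lesssim1$, and we include $\sum_j\psi_j^\flat$ in $b$. The new coefficients satisfy
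$$c'_{j,y}\lesssim\varepsilon t^{-2}\sum_xc_{j,x}(1+2^jd(y,x))^{-m-1}.$$
By H\"older's inequality, \eqref{net}, and $1+2^jd(z,x)\lesssim(1+2^jd(z,y))(1+2^jd(y,x))$,
$$\sum_y\frac{(c'_{j,y})^p}{(1+2^jd(z,y))^\alpha}\lesssim(\varepsilon t^{-2})^p\sum_x\frac{c_{j,x}^p}{(1+2^jd(z,x))^\alpha}\sum_y(1+2^jd(y,x))^{\alpha-m-1}.$$
The last sum is bounded because $\alpha<1$. This proves \eqref{step}.

We now apply \eqref{step} repeatedly, starting from $a=a_0$. At the $i$-th step we take $t_i=t_0/i^2$ and $\varepsilon_i=\kappa t_i^2$, where $\kappa$ is a constant so small that $\|c'\|\leq\|c\|/2$. Since $\sum t_i<a_0/2$, the exponent $a$ stays in the permitted range. The terms $b$ add up to $\lesssim\sum_ii^42^{-i}\|c\|\lesssim\|c\|$. After $i$ steps the remainder is $\lesssim(J+1)2^{-i}\|c\|$ uniformly on $\ol\Omega$, and we stop when $2^i\geq J+1$.
\end{proof}

\section{Bounded solutions and duality}\label{s2}

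We return to $X$, $E$ and $D$. By H\"older's inequality the spaces $\mc_p$ and $\mc_p^0$ increase as $p$ decreases. We may therefore assume $2n<p\leq2n+1$, so that
$$\gamma=n+1-p/2$$
lies in $(0,1)$. We will use Section \ref{s1} with this $p$, with some $\alpha\in(\gamma,1)$, and with $a_0=1/(4n)$ and $m=n-s+1$.

\subsection{Local solutions}

Fix a point of $\pa D$. Near it $E$ is trivial, so it suffices to consider scalar $(0,q)$-forms. Choose coordinates centred at this point in which the quadratic part of the Taylor expansion of $\rho$ is its Levi form. After a linear change we have $z=(z',z'')\in\cb^m\times\cb^{s-1}$, where the Levi form is positive and $\pa\rho(0)$ is not zero on $V_0=\{z''=0\}$. For large $A$, the real Hessian of $\rho+A|z''|^2$ is positive definite on a small closed ball $B$ about $0$.

Add to $\rho$ a smooth convex function which is nonnegative, vanishes on a smaller concentric ball $B'$, and makes the sum positive on $\pa B$. We still call the sum $\rho$. Then $\Omega=\{z\in B~|~\rho(z)<0\}$ is contained in $D$ and coincides with $D$ in $B'$. We may assume that $|\pa\rho|\gtrsim1$ on $B'$ and that $\delta=-\rho\leq1$. Define $d$ as in Section \ref{s1}, and put
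$$\eta=\zeta-z,\qquad w=\pa\rho(\zeta)+\tfrac A2(0,\ol{\eta''}),\qquad\Phi=\delta(\zeta)+\langle w,\eta\rangle.$$
The convexity of $\rho+A|z''|^2$ shows that \eqref{phi} holds on $\ol\Omega\times\ol\Omega$.

We use the weighted Koppelman formula (\cite{BA}, \cite{An}). Regard $w$ as the form $\sum w_id\eta_i$ and let $\opa$ act on both variables. For forms with compact support in $\Omega$ one has $f=\opa Tf+T\opa f+\Pi f$, where $T$ has the kernel
\begin{equation}\label{K}
\sum_{k=0}^{n-1}c_k\Big(\frac{\delta(\zeta)}\Phi\Big)^{n+1+k}\Big(\opa\frac w{\delta(\zeta)}\Big)^k\wedge\frac{\pa|\eta|^2\wedge(\opa\pa|\eta|^2)^{n-k-1}}{|\eta|^{2n-2k}}
\end{equation}
with constants $c_k$, and the kernel of $\Pi$ is a function times $(\opa(w/\delta))^n$. The latter has degree at most $s-1$ in $d\ol z$, so $\Pi f=0$ when $q\geq s$. For $z$ in a compact subset of $\Omega$, the kernel \eqref{K} is $O(\delta(\zeta)^n)$ near $\pa\Omega$. Multiplying $f$ by cutoff functions of $\delta$ and passing to the limit, we get
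\begin{equation}\label{solve}
f=\opa Tf\quad\text{for every $\opa$-closed }f\in L^p_{0,q}(\Omega),\ q\geq s.
\end{equation}

\begin{prop}\label{local}
Let $q\geq s$. There is a neighbourhood $U\subset B'$ of $0$ with the following property. If $f\in L^p_{0,q}$ has compact support in $D$, closed or not, then $Tf=b+H$ on $D\cap U$, where $H$ is smooth and $\opa$-closed, $b$ is continuous on $\ol D\cap U$, and $|b|\lesssim\|f\|_{\mc_p}$.
\end{prop}

\begin{proof}
Assume $\|f\|_{\mc_p}=1$. The term $k=0$ of \eqref{K} is $O(|\eta|^{1-2n})$. As $p>2n$, it contributes a bounded form, continuous on $\ol\Omega$. Near $0$ the same is true of the part of $f$ outside $\frac12B'$. So we assume that $f$ vanishes outside $\frac12B'$, and we keep only the terms $k\geq1$. Let $T'$ be the resulting operator and let $u$ be a fixed linear combination of the coefficients of $T'f$. Write $u=\sum_ju_j$, where $u_j$ comes from the restriction $f_j$ of $f$ to $\{2^{-j-1}<\delta\leq2^{-j}\}$. This sum is finite.

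\smallskip\noindent\emph{Step 1: estimates for $u_j$.} Let $h=2^{-j}$. The coefficients of the kernel of $T'$ are sums of terms
$$K(z,\zeta)=e(z,\zeta)\,\frac{\delta(\zeta)^n}{\Phi^{n+1+k}}\,\frac{\ol\eta_i}{|\eta|^{2n-2k}},\qquad1\leq k\leq n-1,$$
with $e$ bounded and uniformly Lipschitz in $z$. Since $|\Phi|\gtrsim|\eta|^2$, on the support of $f_j$ we have
$$|K(z,\zeta)|\lesssim K^*(z,\zeta):=h^{-2}(h/|\Phi|)^{n+2}|\eta|^{3-2n}.$$
For two points $z_1,z_2\in\ol\Omega$ and $\tau=d(z_1,z_2)$ we also have
\begin{equation}\label{diff}
|K(z_1,\zeta)-K(z_2,\zeta)|\lesssim\tau^{a_0}\sum_{l=1,2}K^*(z_l,\zeta)|\zeta-z_l|^{-2a_0}.
\end{equation}
This is clear if $|\zeta-z_1|\lesssim\tau^{1/2}$. Otherwise $\Phi$ varies by $O(\tau^{1/2}|\eta|)$ and $\eta$ by $O(\tau^{1/2})$, so the difference is $O(K^*\tau^{1/2}/|\eta|)$.

For $0\leq b<2n-2$ and $z\in\ol\Omega$,
\begin{equation}\label{scale}
\int_{{\rm supp}f_j}(h/|\Phi|)^{n+2}|\eta|^{-b}\,dV(\zeta)\lesssim h^{n+1-b/2}.
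\end{equation}
Indeed, if $z\notin B'$ the integrand is $O(h^{n+2})$. If $z\in B'$, split $\eta$ into its complex normal and complex tangential components $(\sigma,\nu)\in\cb\times\cb^{n-1}$ at $z$. Then $|\Phi|\gtrsim h+|\sigma|+|\nu|^2$ and $|\eta|\geq|\nu|$, and we rescale $\sigma$ by $h$ and $\nu$ by $h^{1/2}$.

The conjugate exponent satisfies $p'<2n/(2n-1)$, so $(2n-3+2a_0)p'<2n-2$. H\"older's inequality and \eqref{scale} therefore give, for $a=0$ and $a=a_0$,
\begin{equation}\label{mu}
\int K^*|\eta|^{-2a}|f_j|\,dV\lesssim h^{-a}\mu_j(z)^{1/p},\qquad\mu_j(z):=h^{-\gamma}\int|f_j|^p\Big(\frac h{|\Phi(z,\zeta)|}\Big)^{n+2}dV(\zeta).
\end{equation}
The hypothesis on $f$ gives $\int_{\{|\Phi(z,\cdot)|\leq\tau\}}|f|^p\lesssim\tau^\gamma$, because for small $\tau$ the part of this set lying in $\frac12B'$ is contained in a Carleson box of size $O(\tau)$. Summing over dyadic $\tau\gtrsim h+\delta(z)$, we find for each fixed $b>\gamma$
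\begin{equation}\label{carl}
h^{-\gamma}\int|f_j|^p\Big(\frac h{|\Phi(z,\zeta)|}\Big)^bdV(\zeta)\lesssim(1+\delta(z)/h)^{\gamma-b}.
\end{equation}
By \eqref{diff}, \eqref{mu} and \eqref{carl} with $b=n+2$, each $u_j$ is continuous on $\ol\Omega$ and
\begin{equation}\label{deep}
\sum_j|u_j|\,{\bf1}_{\{\delta>2^{-j}\}}\lesssim1.
\end{equation}

\smallskip\noindent\emph{Step 2: slices.} Let $V$ be a complex $m$-plane close to $V_0$. For $y$ near $0$, the slices $\Omega_y=\Omega\cap(y+V)$ are convex and satisfy \eqref{unif} with one constant $\Lambda$. The last condition in \eqref{unif} holds because $\pa\rho(0)|_V\neq0$. The function $d$ of a slice is the restriction of that of $\Omega$.

Fix a slice, with its nets $\Gamma_j$ and its boxes $Q_{j,x}$. For $\zeta\in{\rm supp}f_j$ we have $|\Phi(z,\zeta)|\approx h+d(z,\zeta)$, so $\mu_j\approx\mu_j(x)$ on $Q_{j,x}$. By \eqref{diff} and \eqref{mu},
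$$\|u_j\|^p_{a_0;j,x}\lesssim\mu_j(x).$$
For such $\zeta$ we also have $|\Phi(z,\zeta)|\lesssim(1+d(z,x)/h)|\Phi(x,\zeta)|$, whence
$$\sum_{x\in\Gamma_j}\frac{\mu_j(x)}{(1+d(z,x)/h)^\alpha}\lesssim h^{-\gamma}\int|f_j|^p\Big(\frac h{|\Phi(z,\zeta)|}\Big)^\alpha\sum_{x\in\Gamma_j}\Big(\frac h{|\Phi(x,\zeta)|}\Big)^{n+2-\alpha}dV(\zeta).$$
The inner sum is bounded, since $|\Phi(x,\zeta)|\leq\tau$ holds for $O((\tau/h)^m)$ points $x\in\Gamma_j$. As $\alpha>\gamma$, the right-hand side is bounded by \eqref{carl}.

Thus \eqref{dec} and \eqref{deep} express $u$ on $\ol\Omega_y$ as a bounded function plus a finite sum of atoms with $\|c\|\lesssim1$. Polynomials are dense in $A(\Omega_y)$ by convexity. Theorem \ref{embed} therefore yields a holomorphic polynomial $H_y$ on $\cb^n$ with $|u-H_y|\leq C$ on $\ol\Omega\cap(y+V)$, where $C$ depends neither on $y$ nor on $f$. By continuity, $|u-H_y|\leq C+1$ on all nearby slices. We glue the $H_y$ by a smooth partition of unity on $\cb^n/V$. This gives a smooth function $H_V$, holomorphic along the translates of $V$, such that $|u-H_V|\leq C+1$ on the part of $\ol\Omega$ in a fixed neighbourhood of $0$.

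\smallskip\noindent\emph{Step 3: forms.} If $V=\{\ell_1=\dots=\ell_{s-1}=0\}$ with $\ell_i$ linear, put $\vartheta_V=d\ol\ell_1\wedge\dots\wedge d\ol\ell_{s-1}$; for $s=1$ put $\vartheta_V=1$. As $V$ runs through a neighbourhood of $V_0$, these forms span all constant $(0,s-1)$-forms, since a linear relation on an open subset of the Grassmannian holds on all of it. Because $q\geq s$, the constant $(0,q-1)$-forms have a basis $(\vartheta_i)$ in which each $\vartheta_i$ is divisible by some $\vartheta_{V_i}$. Apply Step 2 with the plane $V_i$ to the coefficient of $\vartheta_i$ in $T'f$, and call the resulting function $H_i$. Then $\opa H_i\wedge\vartheta_i=0$, and $H=\sum H_i\vartheta_i$ has the required properties.
\end{proof}

\begin{cor}\label{locsol}
Every point of $\ol D$ has a neighbourhood $U$ such that, for each $\opa$-closed $f\in\mc_p$ of degree $q\geq s$, there is $b$ on $D\cap U$ with $\opa b=f$ and $|b|\lesssim\|f\|_{\mc_p}$. If $f\in\mc_p^0$, then $b$ can be chosen continuous on $\ol D\cap U$.
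\end{cor}

\begin{proof}
At an interior point we use \eqref{solve} with $\Omega$ a small ball. The kernel is $O(|\eta|^{1-2n})$ for $z$ in a smaller ball, and $b=Tf$ works.

At a boundary point, let $f^\nu$ be the restrictions of $f$ to an exhausting sequence of compact subsets of $D$, and write $Tf^\nu=b^\nu+H^\nu$ by Proposition \ref{local}. By \eqref{solve}, $\opa b^\nu=\opa Tf^\nu\to f$ in the sense of currents. We take for $b$ a weak* limit point of $(b^\nu)$ in $L^\infty$.

If $f\in\mc_p^0$, we write instead $f=\sum f^\nu$, where the $f^\nu$ have compact support and $\sum\|f^\nu\|_{\mc_p}\leq2\|f\|_{\mc_p}$. The series $b=\sum b^\nu$ then converges uniformly.
\end{proof}

\subsection{Global solutions}

We need the following classical result of G.~Henkin and J.~Leiterer \cite[\S12]{HL}. If $D$ is completely strictly $s$-convex and $q\geq s$, then every $E$-valued $(r,q)$-form which is continuous on $\ol D$ and $\opa$-closed in $D$ has a primitive continuous on $\ol D$. By the open mapping theorem the primitive can be chosen with a uniform estimate.

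\begin{proof}[Proof of Theorem \ref{main}]
Cover $\ol D$ by finitely many open sets as in Corollary \ref{locsol}. Let $b_i$ be the local solutions and $(\chi_i)$ a subordinate partition of unity. The form
$$f_1=f-\opa\sum\chi_ib_i=-\sum\opa\chi_i\wedge b_i$$
is closed, and $\|f_1\|_\infty\lesssim\|f\|_{\mc_p}$. In particular $f_1\in\mc_p^0$. Repeating the construction, we get $f_1=\opa v+f_2$, where $v$ and $f_2$ are continuous on $\ol D$ and satisfy the same bound. The theorem of Henkin and Leiterer gives $f_2=\opa v'$ with $v'$ continuous on $\ol D$ and $\|v'\|_\infty\lesssim\|f\|_{\mc_p}$. We take $u=\sum\chi_ib_i+v+v'$. If $f\in\mc_p^0$, the $b_i$ are continuous, and so is $u$.
\end{proof}

\subsection{Duality}

We now solve the Cauchy problem with exact support for data whose coefficients are measures. We denote by $\|f\|$ the total mass of such a current, and by $L^{p,1}\subset L^p$ the Lorentz space.

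\begin{thm}\label{support}
Let $D\subset\subset X$ be completely strictly $s$-convex. Let $f$ be an $E$-valued $(r,q)$-current of order zero with support in $\ol D$, where $1\leq q\leq n-s+1$. If $q\leq n-s$, assume that $\opa f=0$ in $X$. If $q=n-s+1$, assume that $f$ annihilates the $E^*$-valued $(n-r,s-1)$-forms which are continuous on $\ol D$ and $\opa$-closed in $D$. Then there is a form $g$ on $X$ such that
$${\rm supp}~g\subset\ol D,\qquad\opa g=f\ \text{in }X,\qquad\|g\|_{L^{\frac{2n+2}{2n+1},1}}\leq C\|f\|.$$
\end{thm}

\begin{proof}
In both cases $f$ annihilates every $E^*$-valued $(n-r,n-q)$-form $\varphi$ which is continuous on $\ol D$ and closed in $D$. Indeed, if $n-q\geq s$, then $\varphi=\opa\psi$ with $\psi$ continuous on $\ol D$. A partition of unity, small translations transverse to $\pa D$ and regularization give smooth forms $\psi_\nu$ on $X$ with $\opa\psi_\nu\to\varphi$ uniformly on $\ol D$, and $\langle f,\opa\psi_\nu\rangle=0$.

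Now let $\varphi$ be any smooth $E^*$-valued $(n-r,n-q)$-form on $X$. Since $n-q+1\geq s$ and $\opa\varphi\in\mc_p^0$, Theorem \ref{main} gives $u$ continuous on $\ol D$ with $\opa u=\opa\varphi$ and $\|u\|_\infty\lesssim\|\opa\varphi\|_{L^{2n+2,\infty}(D)}$. Hence
$$|\langle f,\varphi\rangle|=|\langle f,u\rangle|\lesssim\|f\|\,\|\opa\varphi\|_{L^{2n+2,\infty}(D)}.$$
The closure of $L^\infty(D)$ in $L^{2n+2,\infty}(D)$ has dual $L^{\frac{2n+2}{2n+1},1}(D)$ (see \cite{BS}). By the Hahn--Banach theorem there is $g$ in the latter space, of norm $\lesssim\|f\|$, such that $\langle f,\varphi\rangle=(-1)^{r+q}\int_Dg\wedge\opa\varphi$ for all $\varphi$. Its extension by zero is the required form.
\end{proof}

\subsection{Optimality and non-separation}

\begin{prop}\label{sharp}
Consider $(0,1)$-forms on the unit ball of $\cb^n$, $n\geq2$.

(i) Some $\opa$-closed form in $\mc^0_{2n}$ has no bounded primitive.

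(ii) Let $Y$ be a rearrangement invariant Banach function space. If every $\opa$-closed form in $Y$ has a bounded primitive, then $Y\subset L^{2n+2,\infty}$.

(iii) There is no bounded linear solution operator from the $\opa$-closed forms in $L^{2n+2}$ to $L^\infty$.
\end{prop}

\begin{proof}
(i) Let $v$ be the product of $\log\log(1/|z|)$ with a cutoff function supported near $0$. Then $\opa v\in L^{2n}$ has compact support, and all its primitives are unbounded at $0$.

(ii) By the closed graph theorem, primitives can be chosen with $\|u\|_\infty\lesssim\|f\|_Y$. We use test forms of a classical type (compare \cite{Ke}, \cite{Kr}). For small $h>0$ let
$$v=h^{-1/2}\,\ol z_2\,(1+(1-z_1)/h)^{-n-2}.$$
For every primitive $u$ of $\opa v$, the mean value in $\theta$ of $e^{i\theta}u(1-h,h^{1/2}e^{i\theta},0,\dots,0)$ equals $2^{-n-2}$. Hence $\|\opa v\|_Y\gtrsim1$. Let $\phi(\lambda)$ be the norm in $Y$ of the indicator function of a set of measure $\lambda$, and recall that $\phi(\lambda)/\lambda$ is nonincreasing. Decomposing the ball dyadically according to $|1-z_1|$ gives $\|\opa v\|_Y\lesssim h^{-1/2}\phi(h^{n+1})$. Thus $\phi(\lambda)\gtrsim\lambda^{1/(2n+2)}$. The inclusion follows, since the decreasing rearrangement of $f$ satisfies $f^*(\lambda)\phi(\lambda)\leq\|f\|_Y$.

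(iii) Suppose that $R$ is such an operator. Let $H(a,b)$ denote the space of harmonic polynomials of bidegree $(a,b)$. These spaces are irreducible and pairwise inequivalent representations of the unitary group \cite[Chapter 12]{Ru}. On $H(a,1)$, average the map $v\mapsto R\opa v-v$ over that group. The result is equivariant and takes holomorphic values, so it vanishes by Schur's lemma. Therefore
\begin{equation}\label{false}
\|v\|_\infty\leq\|R\|\,\|\opa v\|_{2n+2}
\end{equation}
for all $v$ in the span of the $H(a,1)$. This span contains
$$v=\ol z_1g(z_1)-\frac{|z_2|^2+\dots+|z_n|^2}{n-1}\,g'(z_1)$$
for every polynomial $g$. By approximation, \eqref{false} also holds for $g(z_1)=-\log(1-\lambda z_1)$, $0<\lambda<1$. Put $L=-\log(1-\lambda)$. Then $\|v\|_\infty\geq L$, whereas $|\opa v|\lesssim|1-\lambda z_1|^{-1/2}$ gives $\|\opa v\|_{2n+2}\lesssim(1+L)^{1/(2n+2)}$. This is a contradiction as $\lambda\to1$.
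\end{proof}

We finish with general pseudoconvex domains. J.~E.~Forn\ae ss and N.~Sibony \cite{FS} showed that $L^p$ estimates can fail there for $p>2$, by means of singular weights in one variable. If the weight comes from a Jacobian, the sup norm does not see it. This leads to the following result, in which $H^{0,1}_{L^p}$ denotes the cohomology of the maximal $\opa$-complex in $L^p$, as in \cite{LT}.

\begin{thm}\label{gap}
There is a bounded pseudoconvex domain $D\subset\cb^2$ such that $H^{0,1}_{L^2}(D)=H^{0,1}_{L^\infty}(D)=0$, while $H^{0,1}_{L^p}(D)$ is not Hausdorff for any $2<p<\infty$.
\end{thm}

\begin{proof}
Let $(k_i)$ be a sequence in which each positive integer occurs infinitely often. For small $r_i>0$ put $N_i=2\lfloor r_i^{-1/2}\rfloor$ and, on the unit disc $\Delta$,
$$m_i(z)=\frac{z-(1-r_i)}{1-(1-r_i)z},\qquad b_i=\frac{m_i^{N_i}-2^{-N_i}}{1-2^{-N_i}m_i^{N_i}},\qquad B_i=\{|m_i|<3/4\}.$$
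Each $b_i$ is a finite Blaschke product, with simple zeros on $\{|m_i|=1/2\}$. As $r_i\to0$, $b_i\to1$ locally uniformly and $B_i$ tends to the point $1$. We can therefore choose the $r_i$ inductively so that $\sum k_iN_ir_i<\infty$, the product $\prod b_i^{k_i}$ converges, and $\prod_{l\neq i}|b_l|^{k_l}\geq1/2$ on $B_i$. Set
$$J(z)=(1-z)^2\prod_ib_i(z)^{k_i},\qquad D=\{(z,w)\in\Delta\times\cb~|~|w|<|J(z)|\}.$$
Since $|b_i'|\lesssim N_ir_i|1-z|^{-2}$, both $J$ and $J'$ are bounded.

The map $(z,w)\mapsto(z,J(z)w)$ is a biholomorphism from $(\Delta\setminus J^{-1}(0))\times\Delta$ onto $D$. So $D$ is pseudoconvex, and $H^{0,1}_{L^2}(D)=0$ by \cite{Ho}. A bounded closed $(0,1)$-form on $D$ pulls back to a bounded form, which remains closed across the divisor $\{J=0\}$ in $\Delta^2$. Henkin's uniform estimate on the bidisc (see \cite{FLZ}) extends to bounded data by regularization and a weak* limit. It gives a bounded primitive, which we transport to $D$. Hence $H^{0,1}_{L^\infty}(D)=0$.

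Let $2<p<\infty$. The intervals $(jp/2,(j+1)p/2]$, $j\geq0$, have the same length $p/2>1$, so one of them contains two consecutive integers $k$ and $k+1$. Thus
$$jp<2k\quad\text{and}\quad2k+2\leq(j+1)p.$$
Take a large $i$ with $k_i=k$ and drop the index $i$. Let $f=\chi(m(z))\,d\ol z$, where $\chi\geq0$ is a fixed nonzero smooth function supported in the disc of radius $1/4$. This form has a bounded primitive. On its support $b=-2^{-N}(1+o(1))$, so $\|f\|_p^p\lesssim2^{-2kN}$.

Let $u\in L^p(D)$ be any primitive of $f$ and put $v(z)=u(z,0)$. As $u$ is holomorphic in $w$, we have $\int_\Delta|v|^p|J|^2\lesssim\|u\|_p^p$. At each zero of $b$, the function $v$ therefore has at worst a pole of order $l$ with $lp<2k+2$, so $l\leq j$. Hence $b^jv$ is smooth on $B$ and $\opa(b^jv)=b^jf$. For $2/3<R<3/4$, Stokes' formula gives
$$\Big|\int_{|m|=R}b^jv\,dz\Big|\gtrsim2^{-jN}r^2.$$
On these circles $|b|\approx R^N$ and $|J|\approx r^2R^{kN}$. Applying H\"older's inequality and integrating in $R$, we obtain
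$$\|u\|_p^p\gtrsim r^C\,(4/3)^{(2k-jp)N}\,2^{-2kN}\gtrsim r^C\,(4/3)^{(2k-jp)N}\,\|f\|_p^p,$$
where $C$ depends only on $p$. Since $N\approx r^{-1/2}$, the factor in front of $\|f\|_p^p$ tends to infinity with $i$. By the open mapping theorem, the range of $\opa$ in $L^p_{0,1}(D)$ is not closed.
\end{proof}

\end{document}
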